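\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\gdmi}{\mathrm{GDMI}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\sign}{\mathrm{sgn}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Dominantly Truthful Multi-task Peer Prediction\\ without an Informative Peer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In multi-task peer prediction, participants answer similar questions with $C$ choices each and are paid without verification. Kong's DMI-Mechanism is dominantly truthful and informed-truthful with $2C$ tasks, a number now known to be optimal. However, it gives a participant an incentive only if she has an \emph{informative peer}: a single person whose joint distribution with her has rank $C$.

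This paper replaces that hypothesis by the weakest possible one. Call a set of participants an \emph{informative group} if every member's joint distribution with the rest of the set has rank $C$. We propose a detail-free mechanism, GDMI-Mechanism, that is dominantly truthful and informed-truthful with $\geq 2C$ tasks, and that strictly incentivizes every member of every informative group of size $m$ once there are $\geq 2m(C-2)+4$ tasks. For binary questions, four tasks suffice for every participant whose signal is not independent of the others' signals taken together.

Conversely, no informed-truthful mechanism with finitely many tasks gives any incentive to a participant outside all informative groups. The number $2m(C-2)+4$ is exactly optimal when $m\geq3$ and $C\leq 2^{m-3}+2$. For all $m\geq 3$ it is optimal up to a factor that tends to $1$ as $C$ grows.
\end{abstract}

\section{Introduction}

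A platform that collects opinions usually cannot check them, so it rewards each report by comparing it with other people's reports. In the multi-task setting, everyone answers $T$ similar questions with $C$ choices. The platform would like a mechanism that is
\begin{itemize}
\item \emph{dominantly truthful}: honesty is best for each participant, whatever the others do;
\item \emph{informed-truthful}: no profile of strategies pays anyone more than universal honesty;
\item \emph{detail-free} and \emph{minimal}: it knows nothing about the prior and asks only for answers;
\item \emph{strict}: under as many priors as possible, discarding information lowers one's pay.
\end{itemize}
The main theorem of Kong~\cite{kong20} achieves the first three goals with $T\geq 2C$. It achieves the fourth for participants who have an informative peer.

Such a peer may not exist even when every answer is perfectly corroborated. Suppose that a restaurant's food, service and price are independent fair bits, and that each of three reviewers sees a different pair of them, so $C=4$. Any two reviewers determine the signal of the third. Yet all pairwise joint distributions have rank $2$, and DMI-Mechanism pays zero in expectation under every strategy. No other finite-task pairwise measure helps~\cite{kong26}. This raises two questions. Under which priors can all four goals be met? How many tasks does it take?

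\paragraph{Main contribution} Put
\[
\tau(m,C):=\min\Big\{\,m(C-2)+2,\ \big\lfloor mC-(m-1)C^{1/(m-1)}\big\rfloor\Big\}.
\]
This is nondecreasing in $m$, with $\tau(2,C)=C$ and $\tau(m,2)=2$. In the model of~\cite{kong20} we prove the following.
\begin{itemize}
\item Mechanism: GDMI-Mechanism meets the first three goals for all $T\geq 2C$. It is strict in every informative group of size $m$ when $T\geq 2\tau(m,C)$ (Theorem~\ref{thm:main}). The case $m=2$ is the guarantee of~\cite{kong20}.
\item Optimality of the hypothesis: under any finite-task informed-truthful mechanism, a participant in no informative group is indifferent among all her strategies (Theorem~\ref{thm:opt}(a)).
\item Optimality of the task count: for $m\geq3$, strictness in groups of size $m$ requires $2m(C-2)+4$ tasks if $C\leq 2^{m-3}+2$. It requires $2m(C-\lceil C^{1/(m-1)}\rceil)$ tasks for every $C$ (Theorem~\ref{thm:opt}(b)).
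\end{itemize}
For example, the optimal number of tasks is $4$ for binary questions and $2m+4$ for ternary questions, for every $m\geq3$. The construction also handles choice spaces of different sizes.

\paragraph{Main technical contribution} We need a polynomial in the joint distribution that no participant can increase by adding noise. DMI has this property because a strategy $S$ multiplies it by $|\det S|$. We use a vector of polynomials instead. A strategy multiplies this vector by $\det S$ and also passes it through many copies of $S$. The key is a squared norm under which \emph{any number} of copies of $S$ expand by at most $|\det S|^{-1}$ (Claim~\ref{claim:norm}), which the factor $(\det S)^2$ more than offsets. A combinatorial construction then shows that few tasks make one of these vectors nonzero.

\subsection{Roadmap}
Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:model} gives the model. Section~\ref{sec:gdmi} develops the information measure. Section~\ref{sec:mech} presents the mechanism and the main theorem, and Section~\ref{sec:opt} proves the converse results. Section~\ref{sec:con} lists what remains open. Two constructions are deferred to Appendix~\ref{app}.

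\section{Related work}\label{sec:related}

Peer prediction goes back to Miller, Resnick and Zeckhauser~\cite{mrz}, and its multi-task form to Dasgupta and Ghosh~\cite{dg}. Informed truthfulness is due to Shnayder et al.~\cite{safp}. Paying an information-monotone measure, as we do, is the paradigm of Kong and Schoenebeck~\cite{ks}.

\paragraph{Finite-task mechanisms} DMI-Mechanism~\cite{kong20} pays the squared determinant of a pairwise distribution by multiplying estimates from two halves of the tasks. We reuse this device. Kong~\cite{kong22} builds further two-agent measures from volumes, and Claim~\ref{claim:norm} likewise reads $|\det S|$ as a ratio of volumes. Frongillo~\cite{fro} shows that under DMI-Mechanism honesty remains a best response to consistent peers even among deviations that depend on all tasks at once. We keep the consistent-strategy model of~\cite{kong20} and do not claim that property.

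\paragraph{Limits for two agents} Aznag et al.~\cite{aznag} show that binary questions need four tasks. The closest work to ours is Kong~\cite{kong26}. It proves that every polynomial information-monotone measure that is zero at independence vanishes to second order on rank-deficient matrices. Hence two agents need $2C$ tasks, and with unequal choice spaces they cannot both be incentivized. Our Lemma~\ref{lem:vanish} is this vanishing theorem, and our converse results apply it to many agents at once.

The same paper shows that the Gram determinant $\det(UU^\top)$ is monotone for the row player. With all peers pooled into the column index, this gives dominant truthfulness but loses informed truthfulness. Indeed, let $X_1=X_2$ be uniform and let $X_3$ be uniform and independent of them. Then agent 3 raises agent 1's pay from $C^{-3C}$ to $C^{-2C}$ by reporting a constant. Table~\ref{tab} summarizes the comparison.

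\begin{table}[htb]
\centering
\begin{tabular}{lccc}
\toprule
 & Strict when the agent has & Informed-truthful & Tasks\\
\midrule
DMI~\cite{kong20} & an informative peer & yes & $2C$\\
Gram determinant~\cite{kong26} & rank $C$ with the pooled peers & no & $2C$\\
\textbf{GDMI} & an informative group of size $m$ & yes & $2\tau(m,C)$\\
\bottomrule
\end{tabular}
\caption{Detail-free dominantly truthful mechanisms for $n\geq 3$ agents.}\label{tab}
\end{table}

\paragraph{Other sources} Tensors all of whose flattenings have full rank are called concise in algebraic complexity. Contracting copies of a tensor with alternating forms is classical, and~\cite{vdd} uses it to build entanglement monotones. Summing over all subsets of variables by a product $\prod_j(1+\cdot)-1$ appears in total distance multivariance~\cite{bks}.

\section{The Multi-task Model and the Design Goals}\label{sec:model}

\paragraph{Basic notation} There are $n\geq 2$ agents, $T$ tasks and $C\geq2$ choices. Let $V=\mathbb R^C$. A distribution on $[C]^n$ is a tensor $U\in V^{\otimes n}$. For any tensor $U$ and $B\subseteq[n]$, the marginal $U_B$ is obtained by summing out the agents outside $B$. The \emph{flattening at $j$} of a tensor is the matrix whose row index is agent $j$'s index and whose column index collects the remaining indices.

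\begin{assumption}[A priori similar tasks]
The agents' signals $(X_1,\dots,X_n)$ on the $T$ tasks are i.i.d.\ draws from an unknown prior $U$.
\end{assumption}

\begin{assumption}[Consistent strategy]
Agent $j$ picks a column-stochastic matrix $S_j$. On signal $c$ she reports $\hat c$ with probability $S_j(\hat c,c)$, independently across tasks and agents.
\end{assumption}

Both assumptions are those of~\cite{kong20}. The reports are then i.i.d.\ with distribution $(S_1\otimes\dots\otimes S_n)U$. We write $S^{(j)}$ for $S$ acting on agent $j$ alone. Every stochastic $S$ has $|\det S|\leq 1$, with equality exactly for permutation matrices~\cite[Fact A.1]{kong20}. A mechanism maps the reports to payments and does not depend on $U$.

\begin{definition}[Informative group]
A nonempty set $G\subseteq[n]$ is an informative group if, for every $j\in G$, the flattening of $U_G$ at $j$ has rank $C$.
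\end{definition}

An informative group has at least two members. Those with exactly two are the pairs of informative peers. The three reviewers of the introduction form an informative group.

\begin{definition}[Design goals]
We consider the following properties, each required under every prior.
\begin{description}
\item[(D)] Truth-telling maximizes each agent's expected payment, whatever the others play.
\item[(I)] No strategy profile gives any agent a higher expected payment than the truthful profile.
\item[(Z)] Expected payments are nonnegative, and zero when the agents' reports are independent.
\item[(S$_m$)] Let $i$ belong to an informative group of size $m$ whose other members tell the truth. Whatever the remaining agents play, truth-telling gives $i$ a positive expected payment, strictly higher than that of any non-permutation strategy.
\end{description}
\end{definition}

Together, (D), (I), (Z) and (S$_2$) imply individual rationality, informed truthfulness and dominant truthfulness as defined in~\cite{kong20}.

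\section{Group Determinant based Mutual Information}\label{sec:gdmi}

The measure is built from a score $K:[C]^T\to\mathbb R$ that looks at the answers of one agent only. Assume $T\geq 2C$ and let $t=\lfloor T/2\rfloor$.

For $z\in[C]^C$, let $\sign(z)$ be its sign if it is a permutation and $0$ otherwise. For $y\in[C]^k$ in which $c$ occurs $n_c$ times, let
\[
\pi(y):=\int_{\Delta}\prod_{s=1}^k p(y_s)\,dp=\frac{(C-1)!\,\prod_c n_c!}{(k+C-1)!},
\]
where $dp$ is the uniform probability measure on the simplex $\Delta$ of distributions on $[C]$.

When $C\geq3$, let $x,x'\in[C]^t$ be the agent's first $t$ answers and her next $t$ answers, and set
\begin{equation}\label{eq:score}
K:=\sum_{A\subseteq[t],\ |A|=C}\sign(x_A)\,\sign(x'_A)\,\frac{\one[x_{\bar A}=x'_{\bar A}]}{\pi(x_{\bar A})},\qquad \bar A=[t]\setminus A .
\end{equation}
When $C=2$, let $x_1,\dots,x_4\in\{1,2\}$ be her first four answers, and set
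\begin{equation}\label{eq:binary}
K:=9^{-n}\big[(x_1-x_3)(x_2-x_4)+(x_1-x_4)(x_2-x_3)\big].
\end{equation}

\begin{definition}[GDMI]
Draw $T$ i.i.d.\ samples from $U$ and let $K_j$ be agent $j$'s score. Define
\[
\gdmi(U):=\sum_{\emptyset\neq B\subseteq[n]}\E\prod_{j\in B}K_j,\qquad
\gdmi_i(U):=\sum_{B\ni i}\E\prod_{j\in B}K_j .
\]
\end{definition}

\begin{lemma}\label{lem:gdmi}
For every distribution $U$ and every agent $i$ the following hold.
\begin{description}
\item[Non-negativity] $\gdmi(U)\geq\gdmi_i(U)\geq0$, and $\gdmi(U)=0$ if $U$ is a product distribution.
\item[Information-monotonicity] For every stochastic $S$,
\[
\gdmi(S^{(i)}U)\leq\gdmi(U)-(1-|\det S|)\,\gdmi_i(U).
\]
\item[Positivity] If $i$ is in an informative group of size $m$ and $T\geq2\tau(m,C)$, then $\gdmi_i(U)>0$.
\end{description}
\end{lemma}

The next two subsections prove the lemma for $C\geq3$, and the third proves it for $C=2$.

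\subsection{Non-negativity and information-monotonicity}\label{sec:mono}

For $v:[C]^k\to\mathbb R$ put $\|v\|^2:=\sum_y v(y)^2/\pi(y)$.

\begin{claim}\label{claim:norm}
For every $k\geq 0$ and every invertible stochastic $S$, $\ \|S^{\otimes k}v\|^2\leq|\det S|^{-1}\|v\|^2$.
\end{claim}

\begin{proof}
$S$ preserves the subspace of vectors with sum zero and acts as the identity on the quotient. So $p\mapsto Sp$ maps $\Delta$ into itself with Jacobian $\det S$. Writing $P=S^{\otimes k}$, we get
\[
(P\pi)(y)=\int_\Delta\prod_s(Sp)(y_s)\,dp=\frac1{|\det S|}\int_{S\Delta}\prod_s q(y_s)\,dq\leq\frac{\pi(y)}{|\det S|}.
\]
By Cauchy--Schwarz, $(Pv)(y)^2\leq(P\pi)(y)\sum_xP(y,x)\,v(x)^2/\pi(x)$. Divide by $\pi(y)$, apply the bound above, and sum over $y$ using $\sum_yP(y,x)=1$.
\end{proof}

A \emph{design} $D$ on $t$ tasks consists of a nonempty set $B$ of agents, called its \emph{members}, and a nonempty set $A_j\subseteq[t]$ for each $j\in B$. It is \emph{complete} if every $|A_j|=C$. Let $X_{j,A}$ denote $j$'s signals on the tasks in $A$. For a complete $D$ and $y=(y_j)_{j\in B}$ with $y_j\in[C]^{t-C}$, define
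\[
v_D(y):=\E\prod_{j\in B}\sign(X_{j,A_j})\,\one[X_{j,\bar A_j}=y_j],\qquad
Q_D(U):=\sum_y\frac{v_D(y)^2}{\prod_{j\in B}\pi(y_j)}.
\]
The two halves of the tasks are independent and identically distributed, so expanding \eqref{eq:score} gives
\begin{equation}\label{eq:sos}
\gdmi(U)=\sum_{D\text{ complete}}Q_D(U),\qquad \gdmi_i(U)=\sum_{D\text{ complete},\ i\in B}Q_D(U).
\end{equation}
For a product distribution, $v_D$ has the factor $\E\,\sign(X_{j,A_j})$. This factor is zero because swapping two tasks negates it. Non-negativity follows.

Now let agent $i$ apply $S$. If $i\notin B$, then $Q_D$ does not change. If $i\in B$, the identity
\[
\sum_{\hat z\in[C]^C}\sign(\hat z)\prod_sS(\hat z_s,z_s)=\det(S)\,\sign(z)
\]
shows that $v_D$ becomes $\det(S)\,S^{\otimes(t-C)}v_D$, where the copies of $S$ act on $y_i$. Apply Claim~\ref{claim:norm} for each fixed $(y_j)_{j\neq i}$. This gives $Q_D(S^{(i)}U)\leq|\det S|\,Q_D(U)$ for invertible $S$, and for singular $S$ both sides are zero. Summing over $D$ proves information-monotonicity.

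\subsection{Positivity}\label{sec:pos}

Fix an informative group $G\ni i$ of size $m$. In this subsection and in the appendix we discard the other agents, so $U=U_G$ and every flattening has rank $C$. We also let $t$ vary.

The tensor $U_B^{\otimes t}$ has one \emph{slot} $(j,s)$ for each $j\in B$ and $s\in[t]$. Let $\Alt_{j,A}=\sum_{\sigma}\sign(\sigma)\,\sigma$, where $\sigma$ ranges over the permutations of the slots $(j,s)$ with $s\in A$. For any design put
\[
W_D(U):=\Big(\prod_{j\in B}\Alt_{j,A_j}\Big)U_B^{\otimes t},
\]
and call $D$ \emph{live} if $W_D(U)\neq0$. For a complete $D$, the entry of $W_D(U)$ at $(x_j)_j$ is $v_D((x_{j,\bar A_j})_j)\prod_j\sign(x_{j,A_j})$. So a complete design is live exactly when $Q_D(U)>0$. Appending a task that lies in no $A_j$ keeps a design live. By \eqref{eq:sos}, it suffices to find a complete live design with $i\in B$ on at most $\tau(m,C)$ tasks.

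We grow the design one task at a time. The saving comes from the fact that a new member starts with $|A_j|=2$ at no extra cost.

\begin{claim}[Growth]\label{claim:grow}
Let $D$ be live and let $l\in B$ have $|A_l|<C$. Suppose that there is a task $s_0\in[t]\setminus A_l$, or that $B=G$. Then for some possibly empty $N\subseteq G\setminus B$, the following design $D'$ on $t+1$ tasks is live: add $t+1$ to $A_l$, and add each $j\in N$ as a member with $A_j=\{s_0,t+1\}$.
\end{claim}

\begin{proof}
Let $k=|A_l|$. Choose a linear functional $\Lambda$ on the slots outside $\{l\}\times A_l$ such that $\xi:=\Lambda(W_D(U))\in\bigwedge^kV$ is nonzero. The space $L=\{y\in V:\xi\wedge y=0\}$ has dimension at most $k$. Indeed, in a basis extending a basis of $L$, every wedge monomial of $\xi$ contains all the basis vectors of $L$.

Since $k<C$, the column space of the flattening of $U_G$ at $l$ is not contained in $L$. Choose an inclusion-minimal $N\subseteq G\setminus B$ for which the same is true of $U_{B\cup N}$. There are then functionals $g_j$, for $j\in(B\cup N)\setminus\{l\}$, that contract $U_{B\cup N}$ to a vector $y\notin L$.

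Contract $W_{D'}(U)$ with $\Lambda$ on its slots and with $g_j$ on each slot $(j,t+1)$, $j\neq l$. Sum out the slots $(j,s)$ with $j\in N$ and $s\leq t$. For $j\in N$, the operator $\Alt_{j,A_j}$ is the identity minus a swap. The result is therefore
\[
\sum_{N'\subseteq N}(-1)^{|N'|}Z_{N'}\in\textstyle\bigwedge^{k+1}V,
\]
where in $Z_{N'}$ the functionals $g_j$ with $j\in N'$ have moved from task $t+1$ to task $s_0$.

The term $Z_\emptyset$ is a nonzero multiple of $\xi\wedge y\neq0$. Suppose $N'\neq\emptyset$. As $s_0\notin A_l$, on every task of $A_l\cup\{t+1\}$ some agent of $N$ is summed out. By minimality of $N$, agent $l$'s slot on each of these tasks lies in $L$. Hence $Z_{N'}\in\bigwedge^{k+1}L=0$, and the sum is nonzero.
\end{proof}

Define the \emph{excess} of a design as $t-\sum_{j\in B}(|A_j|-2)$. Call the design \emph{loose} if $A_j\neq[t]$ for all $j\in B$, which forces $t\geq2$. Growth preserves both the excess and looseness. Repeating it gives the following.

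\begin{observation}\label{obs:complete}
A loose live design of excess $e$ extends to a complete live design with some member set $B\subseteq G$ on $e+\sum_{j\in B}(C-2)$ tasks.
\end{observation}

The design with $t=2$, $B=\{i\}$ and $A_i=\{1\}$ is loose and live with excess $3$. This already proves positivity for $T\geq2m(C-2)+6$. The sharper bounds come from two better starting points, which are constructed in Appendix~\ref{app}.

\begin{claim}\label{claim:seed}
If $C\geq3$, there is a loose live design of excess $2$ with $i\in B$.
\end{claim}

\begin{claim}\label{claim:hook}
There is a live design with $B=G$, $A_i=[t]$ and $\prod_{j\neq i}|A_j|\geq C$.
\end{claim}

Claim~\ref{claim:seed} yields a complete live design on at most $m(C-2)+2$ tasks. Growing the design of Claim~\ref{claim:hook} yields one on
\[
t+\sum_{j\in G}(C-|A_j|)=mC-\sum_{j\neq i}|A_j|\leq mC-(m-1)C^{1/(m-1)}
\]
tasks, by the AM--GM inequality. This proves positivity.

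\subsection{Binary questions}\label{sec:bin}

Let $C=2$ and $\eta=9^{-n}$. The score \eqref{eq:binary} equals $\eta\sum_{s<s'}\gamma_{\{s,s'\}}x_sx_{s'}$, where $\gamma_{\{1,2\}}=\gamma_{\{3,4\}}=2$ and the other four coefficients are $-1$. It is unchanged by a common shift of the $x_s$, so we may center each signal. Put
\[
\nu_H:=\eta^{|H|/2}\,\E\prod_{j\in H}(X_j-\E X_j).
\]
Then $\nu_\emptyset=1$, $\nu_{\{j\}}=0$, and $|\nu_H|\leq\eta$ for all $H\neq\emptyset$. Expanding the scores gives
\begin{equation}\label{eq:expand}
\E\prod_{j\in B}K_j=\sum_{(A_j)_{j\in B}}\ \prod_{j\in B}\gamma_{A_j}\ \prod_{s=1}^4\nu_{H_s},
\end{equation}
where each $A_j$ ranges over the pairs in $[4]$ and $H_s=\{j\in B:s\in A_j\}$.

Let $\nu=\max_{H\ni i}|\nu_H|$ and consider $B\ni i$. The terms in which all $A_j$ coincide add up to $(2\cdot2^{|B|}+4(-1)^{|B|})\nu_B^2$. This is at least $12\nu_B^2$, since $\nu_B=0$ when $|B|=1$. In any other term, the two tasks of $A_i$ have $i\in H_s$, and some third task has $H_s\neq\emptyset$. So $|\prod_s\nu_{H_s}|\leq\eta\nu^2$. Over all $B$, the absolute values of the coefficients add up to at most $(1+8)^n=1/\eta$. Therefore
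\[
\gdmi_i(U)\geq12\nu^2-\nu^2=11\nu^2 .
\]
Products of centered binary signals span all functions of those signals. So $\nu=0$ forces $X_i$ to be independent of $(X_j)_{j\neq i}$, and then $i$ is in no informative group. This proves positivity.

If $i$ applies $S$, her centered report has conditional mean $\det(S)(X_i-\E X_i)$. Thus $\nu_H$ is multiplied by $\det S$ for each $H\ni i$, and \eqref{eq:expand} gives
\[
\gdmi(S^{(i)}U)=\gdmi(U)-\big(1-(\det S)^2\big)\gdmi_i(U).
\]
Information-monotonicity follows. A product distribution has $\nu_H=0$ for all $H\neq\emptyset$, so its GDMI is zero. Making the agents' reports constant one at a time, starting with $i$, now shows $\gdmi(U)\geq\gdmi_i(U)$. This completes the proof of Lemma~\ref{lem:gdmi}. \qed

\section{GDMI-Mechanism}\label{sec:mech}

\paragraph{GDMI-Mechanism} Each of the $n$ agents works alone on the same $T\geq2C$ tasks.
\begin{description}
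\item[Report] Each agent submits one answer for each task.
\item[Payment] Compute the score $K_j$ of agent $j$'s reports, by \eqref{eq:score} if $C\geq3$ and by \eqref{eq:binary} if $C=2$. Pay every agent
\[
p:=\prod_{j=1}^n(1+K_j)-1 .
\]
\end{description}

\begin{theorem}[Main Theorem]\label{thm:main}
For all $n\geq2$, $C\geq2$ and $T\geq2C$, GDMI-Mechanism is detail-free and minimal and satisfies (D), (I), (Z) and (S$_2$). It satisfies (S$_m$) for every $m$ with $T\geq2\tau(m,C)$, and in particular whenever
\[
T\geq2m(C-2)+4 .
\]
\end{theorem}

\begin{proof}
The payment depends only on the reports. If the reports have distribution $\hat U$, each agent's expected payment is $\gdmi(\hat U)$. So (Z) is the non-negativity part of Lemma~\ref{lem:gdmi}.

Fix the strategies of the agents other than $i$, and let $\hat U$ be the distribution of the reports when $i$ is truthful. By information-monotonicity, switching to $S$ costs her at least $(1-|\det S|)\gdmi_i(\hat U)\geq0$. This is (D). Applying the same inequality to one agent after another gives (I).

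Suppose that the other members of an informative group $G\ni i$ of size $m$ are truthful. Then $\hat U_G=U_G$, so $G$ is informative under $\hat U$. If $T\geq2\tau(m,C)$, positivity gives $\gdmi(\hat U)\geq\gdmi_i(\hat U)>0$. A non-permutation $S$ has $|\det S|<1$, so its cost is positive. This is (S$_m$). Finally, $\tau(2,C)=C$.
\end{proof}

The mechanism does not need to know the groups or their sizes. With $2\tau(n,C)$ tasks it covers all of them. When $C=2$, Section~\ref{sec:bin} shows that four tasks give a strict incentive, against truthful peers, to every agent $i$ whose signal is not independent of $(X_j)_{j\neq i}$.

\paragraph{Normalization and computation} The payment takes finitely many values. A positive rescaling therefore puts its expectation in $[0,C^{-C}]$, the range in~\cite{kong20}, without affecting any of the properties above.

The sum \eqref{eq:score} is easy to evaluate. Let $F$ be the set of positions where $x$ and $x'$ differ, and let $n_c$ count the occurrences of $c$ in $x$. The score is zero unless every $n_c\geq1$, the entries of $x_F$ are distinct, and $x'_F$ is a rearrangement of $x_F$. In that case there are $\prod_{c\notin x_F}n_c$ nonzero summands. Each equals the sign of the rearrangement times $(t-1)!/\big((C-1)!\prod_c(n_c-1)!\big)$.

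\paragraph{Choice spaces of different sizes} Kong~\cite{kong20} asks whether unequal choice spaces can be handled. For two agents the answer is negative~\cite{kong26}. With more agents they can be.

Let agent $j$ have $C_j\geq2$ choices, and require rank $C_j$ at $j$ in the definition of an informative group. Score every agent, binary or not, by \eqref{eq:score} with her own $C_j$. Section~\ref{sec:mono}, Claim~\ref{claim:grow} and Observation~\ref{obs:complete} never compare two agents' choice spaces, so they hold with $C_j$ in place of $C$. Starting from the design of excess $3$, we obtain (D), (I), (Z), and strictness in every informative group $G$ such that
\[
T\geq 6+2\sum_{j\in G}(C_j-2).
\]
For example, two agents who see independent fair bits and a third who sees both bits form an informative group.

\section{Optimality of GDMI-Mechanism}\label{sec:opt}

\begin{theorem}[Optimality]\label{thm:opt}
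Consider any mechanism with $T$ tasks that satisfies (I).
\begin{itemize}
\item[(a)] If agent $i$ belongs to no informative group then, whatever the others play, all her strategies have the same expected payment.
\item[(b)] If the mechanism satisfies (S$_m$) for some $3\leq m\leq n$, then $T\geq2m\big(C-\lceil C^{1/(m-1)}\rceil\big)$. If moreover $C\leq2^{m-3}+2$, then $T\geq2m(C-2)+4$.
\end{itemize}
\end{theorem}

Agent $i$'s expected payment is a homogeneous polynomial $f$ of degree $T$ in the distribution of the reports. By (I) and homogeneity, $f(S^{(j)}U)\leq f(U)$ for every agent $j$, every stochastic $S$ and every nonnegative tensor $U$. Let $M_j$ \emph{mute} agent $j$, that is, make her always report $1$. Let $M_H$ mute all agents in $H$.

The next lemma is due to Kong~\cite[Theorems A and B]{kong26}. We include a short proof of the form we need.

\begin{lemma}\label{lem:vanish}
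The polynomial $g_j:=f-f\circ M_j$ and its gradient vanish at every real tensor whose flattening at $j$ has rank less than $C$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_C\geq0$ be the rows of the flattening, and let $\nabla_a$ be the gradient of $f$ with respect to $u_a$. Moving a small fraction of row $a$ into row $b$ is a strategy, so $\langle u_a,\nabla_b-\nabla_a\rangle\leq0$.

Take $a=C$, let $u_C$ be $\delta$ times a coordinate vector, divide by $\delta$ and let $\delta\to0$. This shows that $\nabla_b\leq\nabla_C$ entrywise when $u_C=0$. If the other rows are positive, $\langle u_b,\nabla_C-\nabla_b\rangle\leq0$ then forces $\nabla_b=\nabla_C$ for all $b$. So $f$ is constant on the convex set of such tensors $U$ with a given sum of rows. The closure of this set contains $M_jU$, and hence $g_j(U)=0$.

Now let the flattening of $U$ be $SR$, where $S$ and $R$ have positive entries and $R$ has $C-1$ rows. After rescaling, the columns of $S$ sum to $1$. Then $U$ arises by a strategy from the tensor $U'$ whose flattening is $R$ with a zero row appended. Thus
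\[
f(M_jU)\leq f(U)\leq f(U')=f(M_jU')=f(M_jU),
\]
and $g_j(U)=0$. Since $g_j\geq0$ in a neighbourhood of $U$, also $\nabla g_j(U)=0$. These are polynomial identities in $(S,R)$ on an open set, so they hold for all real $(S,R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}(a)]
Start with $B=[n]$. While $i\in B$, the set $B$ is not informative, so the flattening of $U_B$ at some $j\in B$ has rank less than $C$. Remove this $j$ from $B$. Strategies cannot increase ranks. So for the report distribution $\hat U$ of any profile, Lemma~\ref{lem:vanish} shows that the removal leaves $f(M_{[n]\setminus B}\hat U)$ unchanged. When the process stops, $i$ is muted, and this value does not depend on her strategy.
\end{proof}

This proof applies unchanged to choice spaces of different sizes.

\subsection{The number of tasks}

\begin{proof}[Proof of Theorem~\ref{thm:opt}(b)]
By giving constant signals to $n-m$ agents, we may assume $n=m$. Let $i=1$. We first isolate the part of $f$ that involves every agent. We then construct a prior under which only this part can incentivize agent~1.

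\paragraph{Decomposing the payment} For $B\subseteq[m]$ let
\[
f_B(U):=\sum_{H\subseteq B}(-1)^{|B\setminus H|}f(M_{[m]\setminus H}U).
\]
M\"obius inversion gives $f(U)-f(M_1U)=\sum_{B\ni1}f_B(U)$. For $j\in B$, pairing $H$ with $H\setminus\{j\}$ writes $f_B(U)$ as a signed sum of the terms $g_j(M_{[m]\setminus H}U)$ with $j\in H\subseteq B$. By Lemma~\ref{lem:vanish}, for every real tensor $U$,
\begin{equation}\label{eq:double}
f_B(U)=0\ \text{ and }\ \nabla f_B(U)=0\quad\text{if some flattening of $U_B$ has rank less than $C$.}
\end{equation}

\paragraph{A fragile prior} Take a basis $e_0,\dots,e_{C-1}$ of $V$ in which $e_0$ is the uniform distribution and the other vectors have sum zero. For a word $w\in\{0,\dots,C-1\}^m$ let $e_w=\bigotimes_je_{w_j}$. Summing out agent $j$ deletes the words with $w_j\neq0$.

Give each agent $j$ a set $R_j$ of \emph{common} letters and call her other letters \emph{rare}. Choose an injection $\psi_j$ from her rare letters to $\prod_{l\neq j}R_l$. For each rare letter $a$, agent $j$ \emph{owns} the word that has $a$ in position $j$ and $\psi_j(a)$ elsewhere. We will make these choices so that
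\begin{itemize}
\item[(i)] each common letter of each agent occurs, in her position, in a word owned by another agent;
\item[(ii)] agent 1 owns a word with no zero letter;
\item[(iii)] the word $0^m$ is either owned or made of common letters.
\end{itemize}
Let $\Omega$ consist of the owned words and $0^m$, and put $U(\theta)=\sum_{w\in\Omega}\theta_we_w$. Each rare letter of each agent occurs, in her position, in exactly one word of $\Omega$. Let $U^*$ have $\theta_{0^m}=1$ and all other $\theta_w=\eps$. For small $\eps>0$, this is a probability distribution.

The set $[m]$ is informative under $U^*$. To see this, write the flattening at $j$ in the basis of words. By (i), each common row has a nonzero entry in a column that contains another agent's rare letter. No other row is nonzero in that column. So a linear dependence can involve only rare rows, and these are supported on the distinct single columns $\psi_j(a)$.

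No proper subset $B\ni1$ is informative. Summing out any agent deletes the word in (ii), which leaves agent 1 with a zero row. By \eqref{eq:double} and (S$_m$),
\[
f_{[m]}(U^*)=f(U^*)-f(M_1U^*)>0 .
\]
Hence $\theta\mapsto f_{[m]}(U(\theta))$ is a nonzero polynomial of degree $T$. If $w$ is owned, setting $\theta_w=0$ gives its owner a zero row. By \eqref{eq:double}, $\theta_w^2$ divides the polynomial. Counting the owned words yields
\begin{equation}\label{eq:count}
T\geq2\sum_{j=1}^m(C-|R_j|).
\end{equation}

\paragraph{Choosing the common letters} Suppose $C\leq2^{m-3}+2$. Take $R_1=\{0\}$, $R_2=\{1\}$, and $R_j=\{0,1\}$ for $j\geq3$. The injections exist because $C-1\leq2^{m-2}$ and $C-2\leq2^{m-3}$. Choose them so that agent 1 owns $1^m$ and agent 2 owns $0^m$. Then (i)--(iii) hold, and \eqref{eq:count} reads $T\geq2m(C-2)+4$. In this range that also implies the first bound in (b).

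Otherwise $C\geq4$. Let $r$ be the least integer $\geq2$ with $r^{m-1}+r\geq C$, so that $r\leq\lceil C^{1/(m-1)}\rceil$. Take every $R_j=\{0,\dots,r-1\}$. We have $C\geq2r$: this is clear for $r=2$, and for $r\geq3$ minimality gives $C>r(r-1)\geq2r$. So the injections exist, and $\psi_1$ and $\psi_2$ can be chosen to take all $r$ constant words as values. Then (i)--(iii) hold, and \eqref{eq:count} reads $T\geq2m(C-r)$.
\end{proof}

\section{Conclusion and Discussion}\label{sec:con}

A detail-free, dominantly truthful and informed-truthful mechanism with finitely many tasks can strictly incentivize an agent exactly when she belongs to an informative group. One explicit mechanism does so for all such groups at once.

The optimal number of tasks for groups of size $m$ is $2C$ when $m=2$~\cite{kong20,kong26}. It is $2m(C-2)+4$ when $m\geq3$ and $C\leq2^{m-3}+2$. For each $C$ this leaves $O(\log C)$ group sizes for which we have not found the exact value. For those, the optimum lies between $2mC-2m\lceil C^{1/(m-1)}\rceil$ and $2mC-2(m-1)C^{1/(m-1)}$.

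Two further questions remain. The scores were chosen to minimize the number of tasks, and we have not tried to control the variance of the payments. It is also open which informative groups admit the robustness to joint-task deviations that Frongillo~\cite{fro} proves for pairs.

\begin{thebibliography}{99}

\bibitem{aznag} A.~Aznag, R.~Bowers, R.~Cummings, J.~Hartline, M.~vonAllmen, and B.~Waggoner. Sample complexity of peer prediction. arXiv:2608.16838, 2026.

\bibitem{borel} A.~Borel. \emph{Linear Algebraic Groups}. Springer, second edition, 1991.

\bibitem{bks} B.~B\"ottcher, M.~Keller-Ressel, and R.~L. Schilling. Distance multivariance: New dependence measures for random vectors. \emph{Annals of Statistics}, 47(5), 2019.

\bibitem{dg} A.~Dasgupta and A.~Ghosh. Crowdsourced judgement elicitation with endogenous proficiency. In \emph{WWW}, 2013.

\bibitem{fro} R.~Frongillo. Joint-task truthfulness of the DMI mechanism. arXiv:2606.19618, 2026.

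\bibitem{kong20} Y.~Kong. Dominantly truthful multi-task peer prediction with a constant number of tasks. In \emph{SODA}, 2020. arXiv:1911.00272.

\bibitem{kong22} Y.~Kong. More dominantly truthful multi-task peer prediction with a finite number of tasks. In \emph{ITCS}, 2022. arXiv:2103.02214.

\bibitem{kong26} Y.~Kong. Limits of finite-sample dependence measures under data processing inequality. arXiv:2606.14225, 2026.

\bibitem{ks} Y.~Kong and G.~Schoenebeck. An information theoretic framework for designing information elicitation mechanisms that reward truth-telling. \emph{ACM Transactions on Economics and Computation}, 7(1), 2019.

\bibitem{mrz} N.~Miller, P.~Resnick, and R.~Zeckhauser. Eliciting informative feedback: The peer-prediction method. \emph{Management Science}, 51(9), 2005.

\bibitem{safp} V.~Shnayder, A.~Agarwal, R.~Frongillo, and D.~C. Parkes. Informed truthfulness in multi-task peer prediction. In \emph{EC}, 2016.

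\bibitem{vdd} F.~Verstraete, J.~Dehaene, and B.~De~Moor. Normal forms and entanglement measures for multipartite quantum states. \emph{Physical Review A}, 68:012103, 2003.

\end{thebibliography}

\appendix

\section{Additional proofs}\label{app}

As in Section~\ref{sec:pos}, every flattening of $U=U_G$ has rank $C$. We use the basis $e_0,\dots,e_{C-1}$ of Section~\ref{sec:opt} and the inner product that makes it orthonormal. Both proofs replace $U$ by a simpler tensor, using the following fact.

\begin{observation}\label{obs:limit}
Let $D$ be a design with member set $B$. Let $U'$ be a limit of tensors $(\bigotimes_jL_j)U$, where the $L_j$ are real or complex linear maps and $L_j$ preserves coordinate sums for $j\notin B$. If $W_D(U')\neq0$, then $D$ is live for $U$.
\end{observation}

Indeed, the maps of non-members do not affect the marginal on $B$. For members, $L_j^{\otimes t}$ commutes with $\Alt_{j,A_j}$. So $W_D(U)=0$ implies $W_D(U')=0$ by continuity.

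\begin{proof}[Proof of Claim~\ref{claim:seed}]
We find a live design on four tasks in which two members have $|A_j|=3$ and all others have $|A_j|=2$. Such a design is loose and has excess $2$.

\paragraph{Reduction to three words} Order the agents of $G\setminus\{i\}$, and let the weight $\omega(w)$ of a word on these agents be its value in base $C$. By Gaussian elimination, the row space of the flattening at $i$ has a basis $r_1,\dots,r_C$ whose lightest words $w^1,\dots,w^C$ have coefficient $1$ and strictly increasing weights. The sum of the rows is a distribution, so its coefficient on the zero word is $1$. Hence $w^1$ is the zero word.

Rescale the basis vectors of the agents $j\neq i$ so that each $e_w$ is multiplied by $\eps^{\omega(w)}$. These maps fix $e_0$ and so preserve coordinate sums. For agent $i$, apply the invertible map that makes the rows $\eps^{-\omega(w^s)}r_s$ for $s\leq3$ and $\eps r_s$ for $s>3$. All flattenings of the resulting tensor $U_\eps$ have rank $C$. As $\eps\to0$,
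\[
U_\eps\to U':=\sum_{s=1}^3x_s\otimes e_{w^s},
\]
where $x_1,x_2,x_3$ are distinct basis vectors.

Let $p_j=(w^1_j,w^2_j,w^3_j)$, and let $N$ be the set of $j\neq i$ for which $p_j$ is not constant. It is nonempty. The agents outside $B:=\{i\}\cup N$ have letter $0$ in all three words. We have
\[
\Alt_{i,[3]}(U'_B)^{\otimes3}=(x_1\wedge x_2\wedge x_3)\otimes Z,\qquad Z=\sum_{\sigma}\sign(\sigma)\bigotimes_{j\in N}e_{p_j\circ\sigma},
\]
where $\sigma$ ranges over the permutations of $[3]$.

\paragraph{The ordinary case} Let $P$ be the orthogonal projection on $V^{\otimes3}$ whose kernel is the space of symmetric tensors. This kernel is the common kernel of the three pair antisymmetrizers, so $P$ factors through their direct sum. Therefore, if $P^{\otimes N}Z\neq0$, there are pairs $A_j$, $j\in N$, which together with $A_i=[3]$ form a live design. One application of Claim~\ref{claim:grow} to an agent of $N$ then finishes the proof.

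To test the condition, compute
\[
\rho:=\frac{\langle\bigotimes_jPe_{p_j},Z\rangle}{\prod_j\langle Pe_{p_j},e_{p_j}\rangle}=\sum_\sigma\sign(\sigma)\prod_{j\in N}\chi_j(\sigma).
\]
Here $\chi_j(\sigma)=1$ if $\sigma$ fixes $p_j$. Otherwise $\chi_j(\sigma)$ is $-1/5$ if $p_j$ has three distinct letters, and $-1/2$ if it has two.

Suppose some $p_j$ has three distinct letters. If $|N|=1$, then $\rho=6/5$. If $|N|>1$, then $\rho\geq1-3/5-2/10>0$.

Otherwise each $p_j$ has one position that differs from the other two. Let $n_s$ count the agents for which this position is $s$, and put $\alpha_s=(-1/2)^{n_s}$. Then
\[
\rho=1-\alpha_1\alpha_2-\alpha_1\alpha_3-\alpha_2\alpha_3+2\alpha_1\alpha_2\alpha_3 .
\]
At most one $n_s$ is zero, because the three words are distinct. If, say, $n_3=0$, then $\rho=(1-\alpha_1)(1-\alpha_2)>0$. If none is zero, then $\rho\geq1-3/4-1/4=0$, with equality only when $n_1=n_2=n_3=1$.

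\paragraph{The exceptional case} It remains to treat $n_1=n_2=n_3=1$. Call the agents of $N$ $a$, $b$ and $c$. We rename their basis vectors and suppress the factors $e_0$ of the outside agents. Then
\[
U'=a_1\otimes z_1+a_0\otimes(z_2+z_3),\qquad z_1=x_1b_0c_0,\quad z_2=x_2b_1c_0,\quad z_3=x_3b_0c_1 .
\]
The flattening of $U_\eps$ at $a$ has rank at least $3$. So its row space contains a unit vector orthogonal to the rows indexed by $a_0$ and $a_1$. Along a subsequence these vectors converge to a unit vector $h$ orthogonal to $z_1$ and $z_2+z_3$. With a further linear map for agent $a$, Observation~\ref{obs:limit} lets us work with
\[
U'':=U'+a_2\otimes h,
\]
where $a_2$ is a third basis vector.

\emph{Case 1: $h$ lies in the span of $z_1,z_2,z_3$.} One more map for agent $a$ turns $U''$ into $a_1\otimes z_1+a_2\otimes z_2+a_0\otimes z_3$. Take $A_i=A_a=[3]$ and $A_b=A_c=\{1,2\}$. The signs contributed by $i$ and $a$ cancel, and the coefficient of
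\[
x_1x_2x_3\otimes a_1a_2a_0\otimes b_1b_0b_0\otimes c_0c_1c_0
\]
in $W_D$ is $2$. Append a fourth task.

\emph{Case 2: $h$ contains a word $w\notin\{z_1,z_2,z_3\}$.} Suppose that $w$ agrees with one of the $z_s$ outside position $c$, and with one of them outside position $b$. Its letter in position $i$ shows that the two are the same $z_s$, so $w=z_s$, a contradiction. By the symmetry between $b$ and $c$, we may therefore assume that $w$ differs from every $z_s$ somewhere outside position $c$.

Let $N'$ be the set of outside agents with $w_j\neq0$. Take
\[
A_i=\{1,2,3\},\qquad A_a=\{1,2,4\},\qquad A_b=\{2,3\},\qquad A_j=\{3,4\}\ \text{ for }j\in N'\cup\{c\}.
\]
Apply all the antisymmetrizers except that of $c$, and extract the coefficient of the following letters. The result is a tensor in the four slots of $c$.
\[
\begin{array}{c|cccc}
\text{task}&1&2&3&4\\\hline
i&x_1&x_2&x_3&w_i\\
a&a_1&a_0&a_0&a_2\\
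b&b_0&b_1&b_0&w_b\\
j\in N'&0&0&0&w_j
\end{array}
\]
In a contributing term, task 3 has the letter $a_0$ and so carries a word of $U'$. Hence the nonzero letters of the agents in $N'$ stay on task 4. By the choice of $w$, task 4 cannot carry a word of $U'$. It therefore carries $a_2\otimes h$ and leaves a fixed nonzero vector $y$ in the slot $(c,4)$.

Tasks $1,2,3$ then carry $z_1,z_2,z_3$ in some order, with $z_1$ on task 1 or 2 and $z_2$ on task 2 or 3. The possible positions of $(z_1,z_2,z_3)$ are $(1,2,3)$, $(1,3,2)$ and $(2,3,1)$. The signs contributed by $(i,a,b)$ are $(+,+,+)$, $(-,+,-)$ and $(+,-,-)$ respectively. So the extracted tensor is $(c_0c_0c_1+c_0c_1c_0+c_1c_0c_0)\otimes y$. Applying $\Alt_{c,\{3,4\}}$ gives
\[
c_0c_0\otimes(c_1\wedge y)+(c_0c_1+c_1c_0)\otimes(c_0\wedge y).
\]
This is nonzero, since $y$ cannot be parallel to both $c_0$ and $c_1$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:hook}]
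We work over $\mathbb C$ and use Borel's fixed point theorem: a connected solvable linear algebraic group acting on a nonempty projective variety has a fixed point~\cite[Theorem 10.4]{borel}.

Let $R$ be the $C$-dimensional row space of the flattening at $i$. Let each agent $j\neq i$ act by invertible upper triangular matrices. The orbit closure of $R$ in the Grassmannian, which is the same in the Zariski and Euclidean topologies, contains a fixed subspace $R_0$. Invariance under diagonal matrices shows that $R_0$ is spanned by $C$ words. Invariance under triangular matrices shows that this set of words is closed under lowering a letter.

Let $d_j$ be the largest letter of agent $j$ in these words. Then $C\leq\prod_{j\neq i}(d_j+1)$. Moreover, $R_0$ contains the zero word $\mathbf 0$ and the set $E_j$ of the $d_j$ words that have a letter from $\{1,\dots,d_j\}$ in position $j$ and zeros elsewhere. Put $\Omega=\{\mathbf 0\}\cup\bigcup_jE_j$. Every vector of $R_0$ is a limit of vectors in translates of $R$. So Observation~\ref{obs:limit}, with $B=G$, applies to
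\[
U'=\sum_{w\in\Omega}x_w\otimes e_w,
\]
where the $x_w$ are distinct basis vectors.

Index the tasks by $\Omega$, and take $A_i=\Omega$ and $A_j=\{\mathbf 0\}\cup E_j$. Consider the coefficient in $W_D(U')$ of the arrangement in which task $w$ carries $x_w\otimes e_w$. A contributing term is given by a permutation $\sigma$ of $\Omega$ with $\sigma(E_j)\subseteq A_j$ for all $j\neq i$. If $\sigma(\mathbf 0)=\mathbf 0$, then $\sigma$ permutes each $E_j$. If $\sigma(\mathbf 0)\in E_l$, then $\sigma$ permutes $A_l$ and each $E_j$ with $j\neq l$.

In both cases the signs contributed by the agents $j\neq i$ multiply to $\sign(\sigma)$, which is also the sign contributed by $i$. So every contributing term equals $+1$. The identity permutation contributes, and hence the coefficient is positive.
\end{proof}

\end{document}
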